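\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{main}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\F}{\mathcal F}

\title{Periodic points in Lyapunov stable sets far from tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Yang's theorem that, for a $C^1$ generic diffeomorphism far from homoclinic tangencies, the union of the stable manifolds of the periodic points is dense. The proof also shows that the Lyapunov stable chain recurrent classes are homoclinic classes. It uses no central model, no selecting lemma and no new perturbation.
\end{abstract}

\maketitle

\section{Introduction}

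One aim of generic dynamics is to decide which features of hyperbolic systems survive without hyperbolicity. For a hyperbolic diffeomorphism, a dense set of points is attracted by periodic orbits. J.~Yang \cite{Y} showed that this remains true generically outside the closure of the set $HT$ of diffeomorphisms with a homoclinic tangency. We give a simpler proof of his result.

\begin{main}[Yang]\label{t1}
There is a residual subset $R$ of $\Diff^1(M)\setminus\overline{HT}$ such that $\bigcup_{p\in\Per(f)}W^s(p)$ is dense in $M$ for every $f\in R$.
\end{main}

This is the non-critical case of the following conjecture.

\begin{conj}[Bonatti]
The conclusion of Theorem \ref{t1} holds on a residual subset of $\Diff^1(M)$.
\end{conj}

The same argument gives the result from which Yang deduced Theorem \ref{t1}.

\begin{main}[Yang]\label{t2}
For $f\in R$, every Lyapunov stable chain recurrent class is a homoclinic class.
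\end{main}

Yang's paper contains a third statement, on the finer splitting of such a homoclinic class. We do not treat it; see \cite{CSY} for the general theory.

The proof in \cite{Y} selects a partially hyperbolic minimal set inside the class and studies it with Crovisier's central models \cite{C2}. It then carries the information to the rest of the class along periodic orbits built with the connecting lemma. Potrie \cite[\S3.2.4]{Po} reworked this argument, and Crovisier \cite[\S9.11]{C3} gave a shorter proof, again based on central models. Gan, Yang and Zheng \cite{GYZ} extended the result to singular flows.

We work on the whole class from the start. Both theorems follow from a statement with no genericity assumption (Lemma \ref{mainlem}): far from tangencies, \emph{a Lyapunov stable Hausdorff limit $C$ of periodic orbits contains a periodic point.} Suppose it does not. The approximating orbits give a dominated splitting $E^s\oplus E^c\oplus E^u$ on $C$ with $\dim E^c\le1$, and a maximum argument shows that $E^s$ is uniformly contracted. We then iterate one short central arc attached to a periodic point near $C$. If the arc stays short, its endpoint leads to a periodic point in $C$. Otherwise, at the first time it becomes long, it thickens to a center-unstable disc close to $C$, and these discs cross the stable manifold of a periodic point. This single stopping time replaces the central models, and no uniform expansion of $E^u$ is needed.

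Several ideas are borrowed. Comparing short and long central curves at periodic points, and concluding by an intersection of an unstable disc in $C$ with a periodic stable manifold, comes from \cite{Y}, after \cite{BGW,C2}. Step~1 of our proof is a known argument on Pliss points \cite{Pl}. It appears for Lyapunov stable classes in Wang \cite[\S3.4]{Wa}, and Crovisier's proof also distinguishes whether the first bundle is uniformly contracted. The use of domination along an arc that is longer than its preimages goes back to Pujals and Sambarino \cite{PS}. The fake foliations are those of \cite{HPS,BW}, used far from tangencies in \cite{LVY}.

In \S2 and \S3 we state the results we quote: Wen's theorem on periodic orbits and five standard generic properties. In \S4 we state a technical lemma on fake foliations, whose classical proof is recalled in \S7. In \S5 we state the main lemma and deduce the theorems. The main lemma is proved in \S6.

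\section{Definitions and notations}

Let $M$ be a compact Riemannian manifold without boundary and $f\in\Diff^1(M)$. The stable set $W^s(x)$ consists of the points $y$ with $d(f^nx,f^ny)\to0$ as $n\to+\infty$, and $W^u(x)$ is the stable set for $f^{-1}$. The homoclinic class of a hyperbolic periodic orbit is the closure of the transverse intersections of its stable and unstable manifolds. We write $f\in HT$ if some hyperbolic periodic orbit has a non-transverse such intersection.

A compact invariant set is \emph{chain transitive} if any two of its points are joined, for every $\varepsilon>0$, by an $\varepsilon$-pseudo-orbit inside the set. Every $\omega$-limit set is chain transitive, and the chain recurrent classes are the maximal chain transitive sets.

A compact invariant set $C$ is \emph{Lyapunov stable} if every neighborhood $U$ of $C$ contains a neighborhood $V$ of $C$ with $f^n(V)\subset U$ for all $n\ge0$. This holds if $C$ has a basis of trapping neighborhoods, which is the definition used in \cite{Y}.

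\begin{lem}\label{lyap}
Let $C$ be Lyapunov stable. Then $W^u(x)\subset C$ for all $x\in C$. If $q$ is periodic and $W^s(q)$ meets $C$, then $q\in C$.
\end{lem}

\begin{proof}
A point of $W^u(x)$ has a preimage in each $V$ as above, so it lies in each $U$. The second assertion holds because $C$ is closed and invariant.
\end{proof}

An invariant splitting $E^s\oplus E^c\oplus E^u$ over an invariant set is \emph{$L$-dominated} if $\|Df^Lv\|\le\frac12\|Df^Lv'\|$ whenever $v,v'$ are unit vectors at the same point, in two of the three bundles, and the bundle of $v$ precedes that of $v'$. Any of the bundles may be zero, and the superscripts do not presuppose uniform contraction or expansion. An $L$-dominated splitting with constant dimensions extends to a continuous $L$-dominated splitting over the closure \cite[Appendix B.1]{BDV}.

The absence of tangencies is used only through the following result of Wen \cite{W1,W2}; see \cite[Proposition 4.1]{LVY} for this formulation.

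\begin{pro}[Wen]\label{wen}
If $f\notin\overline{HT}$, there are $L\ge1$ and $\mu\in(0,1)$ such that every periodic orbit $O$ of large enough period $\pi$ has an $L$-dominated splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^c\le1$, and, for all $p\in O$ and $N=\lfloor\pi/L\rfloor$,
\[
\prod_{j=0}^{N-1}\|Df^L|_{E^s(f^{jL}p)}\|\le\mu^N,\qquad
\prod_{j=0}^{N-1}\|Df^{-L}|_{E^u(f^{-jL}p)}\|\le\mu^N .
\]
\end{pro}

\section{Generic properties}

The following properties are standard, and none of them involves tangencies.

\begin{pro}\label{gen}
There is a residual set $R_0\subset\Diff^1(M)$ such that for $f\in R_0$:
\begin{itemize}
\item[1)] all periodic points are hyperbolic (Kupka--Smale);
\item[2)] every chain transitive set is a Hausdorff limit of periodic orbits \cite{C1};
\item[3)] a chain recurrent class that contains a periodic orbit is the homoclinic class of that orbit \cite{BC};
\item[4)] $\omega(x)$ is Lyapunov stable for all $x$ in a residual subset of $M$ \cite{MP,BC};
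\item[5)] for every periodic orbit $O$, the set $\overline{W^s(O)}$ is Lyapunov stable for $f^{-1}$ \cite{CMP}.
\end{itemize}
\end{pro}

We set $R=R_0\setminus\overline{HT}$.

\section{Dominated splitting and fake foliations}

In this section $g$ is a $C^1$ diffeomorphism and $\Lambda$ is a compact invariant set with a continuous $1$-dominated splitting $E^s\oplus E^c\oplus E^u$, $\dim E^c\le1$. We fix $\lambda\in(0,1)$ with $\lambda^4\ge\frac12$.

Put $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. We use the norm
\[
|v|=\max\{\|v^s\|,\|v^c\|,\|v^u\|\}
\]
on $T_\Lambda M$, also for operator norms, and write $m(T)=\|T^{-1}\|^{-1}$. We call $(s,cu)$ and $(cs,u)$ the \emph{complementary pairs}. For such a pair $(i,j)$, domination gives $\|Dg|_{E^i(x)}\|\le\frac12m(Dg|_{E^j(x)})$.

\begin{lem}[Technical lemma]\label{tech}
There are $r>0$ and homeomorphisms $\phi:T_xM\to T_{gx}M$, $x\in\Lambda$, with $\phi(0)=0$ and
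\begin{equation}\label{chart}
g(\exp_xv)=\exp_{gx}\phi(v)\quad\text{for }|v|\le r,
\end{equation}
and there are partitions $\F^s,\F^{cs},\F^{cu},\F^u$ of each $T_xM$ into \emph{leaves}, with the following properties.
\begin{itemize}
\item[a)] Each leaf of $\F^i$ is the graph of a $\frac12$-Lipschitz map from $E^i(x)$ to the sum of the other bundles, and $\phi$ maps it onto a leaf of $\F^i$. Moreover $\F^s(v)\subset\F^{cs}(v)$ and $\F^u(v)\subset\F^{cu}(v)$.
\item[b)] For a complementary pair $(i,j)$, the leaves $\F^i(v)$ and $\F^j(w)$ in $T_xM$ meet in one point $z$, and $|z-v|,|z-w|\le2|v-w|$.
\item[c)] The \emph{central leaf} $\F^c_x=\F^{cs}(0)\cap\F^{cu}(0)\subset T_xM$ projects isometrically onto $E^c(x)$.
\item[d)] If $v,w\in T_xM$ lie in one leaf of type $i\in\{s,cs,c,cu,u\}$, then
\[
\lambda\,m(Dg|_{E^i(x)})\,|v-w|\le|\phi v-\phi w|\le\lambda^{-1}\|Dg|_{E^i(x)}\|\,|v-w|.
\]
\item[e)] For $|v|\le r/2$ and $0<\rho\le r/2$, call
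\[
D^i(x,v,\rho)=\exp_x\{w\in\F^i(v):|w-v|\le\rho\}
\]
an \emph{$i$-disc of radius $\rho$ with center $\exp_xv$}. For each $\rho$ there is $\eta>0$ such that two discs of complementary types and radius $\rho$ intersect whenever their centers are $\eta$-close.
\end{itemize}
\end{lem}

For $x\in\Lambda$, $n\ge0$ and $i\in\{u,cu\}$ define
\[
S_n(x)=\lambda^{-2n}\prod_{j=0}^{n-1}\|Dg|_{E^s(g^jx)}\|,\qquad
U^i_n(x)=\lambda^{-2n}\prod_{j=0}^{n-1}\|Dg^{-1}|_{E^i(g^{-j}x)}\|.
\]
These are continuous in $x$, equal to $1$ for $n=0$, and satisfy
\[
S_{n+l}(x)=S_n(x)S_l(g^nx),\qquad U^i_{n+l}(x)=U^i_n(x)U^i_l(g^{-n}x).
\]
Domination and $\lambda^4\ge\frac12$ give
\begin{equation}\label{dom}
S_n(g^{-n}x)\,U_n^{cu}(x)\le1 .
\end{equation}

\begin{lem}\label{discs}
\begin{itemize}
\item[a)] If $S_n(x)\le K$ for all $n\ge 0$, then $|\phi^nv-\phi^nw|\le K\lambda^n|v-w|$ for $v,w$ in one $s$-leaf of $T_xM$, and $D^s(x,0,\frac r{2K})\subset W^s(x)$.
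\item[b)] If $i\in\{u,cu\}$ and $U^i_n(x)\le1$ for all $n\ge0$, then $D^i(x,0,\frac r2)\subset W^u(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Iterating Lemma \ref{tech}\,d) gives the estimate in a), and gives $|\phi^{-n}w|\le\lambda^n|w|$ for $w\in\F^i(0)$ in b). So the $\phi$-orbits in question stay in the balls of radius $r$ and tend to $0$. By \eqref{chart} they project to orbits of $g$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{lem}[Main lemma]\label{mainlem}
Let $f\in\Diff^1(M)\setminus\overline{HT}$, and let $C$ be a Lyapunov stable set which is a Hausdorff limit of periodic orbits of $f$. Then $C$ contains a periodic point.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{gen}\,2) and the main lemma, the class contains a periodic orbit. By 3) it is a homoclinic class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $x$ be in the residual set of Proposition \ref{gen}\,4). By 2) and the main lemma, $\omega(x)$ contains a periodic orbit $O$. So $x$ is a backward iterate of points arbitrarily close to $\overline{W^s(O)}$, and 5) gives $x\in\overline{W^s(O)}$. Such points $x$ are dense in $M$.
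\end{proof}

\section{Proof of the main lemma}

Suppose that $C$ contains no periodic point, and let $O_k\to C$ be periodic orbits. Their periods tend to infinity, so we may assume that Proposition \ref{wen} applies to all of them, with bundles of dimensions independent of $k$. The splitting extends to the compact set $\Lambda=C\cup P$, where $P=\bigcup_kO_k$.

From now on the dynamics is $g=f^L$, for which $C$ is still Lyapunov stable. Choose $\lambda<1$ with $\lambda^4\ge\frac12$ and $\lambda^2>\mu$. We are in the setting of \S4. Concatenating the blocks of length $N$ in Proposition \ref{wen} gives
\begin{equation}\label{decay}
\lim_{n\to\infty}S_n(p)=\lim_{n\to\infty}U^u_n(p)=0\quad\text{for each }p\in P.
\end{equation}
By Lemma \ref{lyap},
\begin{equation}\label{miss}
W^s(q)\cap C=\emptyset\quad\text{for each }q\in P.
\end{equation}
We pass to subsequences of $k$ without changing notation.

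\medskip
\noindent{\bf Step 1.} \emph{$K=\sup\{S_n(p):p\in P,\ n\ge0\}$ is finite.}

By \eqref{decay} we can choose $p_k\in O_k$ and $n_k\ge0$ that maximize $S_n(p)$ over $p\in O_k$ and $n\ge0$. If $K=\infty$, we may assume that $S_{n_k}(p_k)\to\infty$, so that $n_k\to\infty$, and that $q_k=g^{n_k}p_k$ converges to some $x\in C$. Maximality gives
\[
S_n(q_k)\le1\quad(n\ge0),\qquad S_n(g^{-n}q_k)\ge1\quad(0\le n\le n_k).
\]
By \eqref{dom} and continuity, the second inequality gives $U_n^{cu}(x)\le1$ for all $n$. Lemmas \ref{discs} and \ref{lyap} now show that
\[
D^s(q_k,0,\tfrac r2)\subset W^s(q_k),\qquad D^{cu}(x,0,\tfrac r2)\subset C.
\]
These discs meet for large $k$ by Lemma \ref{tech}\,e), contradicting \eqref{miss}.

\medskip
\noindent{\bf Step 2.} \emph{There are $p_k\in O_k$ and $z_k\in\F^{cs}(0)\subset T_{p_k}M$ with $|z_k|\to0$ and $\exp_{p_k}z_k\in C$.}

Take any $p\in O_k$. By \eqref{decay} some $l\ge0$ maximizes $U^u_l(p)$. Then $p_k=g^{-l}p$ satisfies $U^u_n(p_k)\le1$ for all $n$. We may assume $p_k\to x\in C$. Then $U_n^u(x)\le1$ for all $n$, so $D^u(x,0,\frac r2)\subset C$. For each small $\rho>0$, the disc $D^{cs}(p_k,0,\rho)$ meets this $u$-disc once $k$ is large. This gives the points $z_k$.

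\medskip
Let $c_k$ be the point of $\F^s(z_k)\cap\F^{cu}(0)$. By Lemma \ref{tech}\,a) and b), it lies in $\F^c_{p_k}$ and $|c_k|\le2|z_k|\to0$. By Step 1 and Lemma \ref{discs}\,a),
\begin{equation}\label{follow}
|\phi^nz_k-\phi^nc_k|\le2K\lambda^n|z_k|\quad(n\ge0).
\end{equation}
We discard finitely many $k$ so that $2K|z_k|\le r/2$.

\medskip
\noindent{\bf Step 3.} \emph{For each $k$ there is $n\ge0$ with $|\phi^nc_k|>r/2$.}

Otherwise $|\phi^nz_k|\le r$ for all $n\ge0$, by \eqref{follow}. Let $\tau$ be twice the period of $p_k$ under $g$. The leaf $\F^c_{p_k}$ is a point or a line, and in the second case $\phi^\tau$ acts on it as an increasing homeomorphism. So the bounded sequence $(\phi^{n\tau}c_k)_n$ is monotone and converges. By \eqref{follow} and \eqref{chart}, the sequence
\[
g^{n\tau}(\exp_{p_k}z_k)=\exp_{p_k}(\phi^{n\tau}z_k)
\]
converges too. Its limit lies in $C$ and is fixed by $g^\tau$, a contradiction.

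In particular $c_k\ne0$ and $\dim E^c=1$.

\medskip
\noindent{\bf Step 4.} \emph{There are $cu$-discs $D_k$ of radius $r/8$ such that every neighborhood of $C$ contains $D_k$ for all large $k$.}

Fix $k$, put $t_n=|\phi^nc_k|$, and let $\ell\ge1$ be the first time with $t_\ell>r/2$. Let $J_n$ be the arc from $0$ to $\phi^nc_k$ in the central leaf at $g^np_k$. It is isometric to $[0,t_n]$, and $\phi(J_n)=J_{n+1}$. Take $v\in J_\ell$ with $|v|=r/4$, and set
\[
D_k=D^{cu}(g^\ell p_k,v,r/8).
\]

Let $w\in\F^{cu}(v)=\F^{cu}(0)$ with $|w-v|\le r/8$, and let $w'$ be the point of $\F^{cs}(v)\cap\F^u(w)$. By Lemma \ref{tech}\,a) and b), $w'$ is in the central leaf and $|w'-v|,|w'-w|\le r/4$. Hence $w'\in J_\ell$. For $0\le n\le\ell$ put $w_n=\phi^{n-\ell}w$ and $w_n'=\phi^{n-\ell}w'$. Then $w'_n\in J_n$, so $|w'_n|\le t_n$.

The points $w_n$ and $w'_n$ lie in one $u$-leaf. If $w\neq w'$, Lemma \ref{tech}\,d) and domination give, for $n<\ell$,
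\[
\frac{|w_{n+1}-w'_{n+1}|}{|w_n-w'_n|}
\ge\lambda\,m(Dg|_{E^u(g^np_k)})
\ge\lambda^{-1}\|Dg|_{E^c(g^np_k)}\|
\ge\frac{t_{n+1}}{t_n}.
\]
So $|w_n-w'_n|/t_n$ is non-decreasing in $n$, and it is less than $1$ at $n=\ell$. Whether or not $w=w'$, we obtain
\[
|w_n|\le2t_n\le r\qquad(0\le n<\ell).
\]
By \eqref{chart} it follows that $\exp_{g^\ell p_k}w=g^\ell(\exp_{p_k}w_0)$, with $|w_0|\le2|c_k|$. Thus
\[
D_k\subset g^\ell\big(\exp_{p_k}\{\xi:|\xi|\le2|c_k|\}\big).
\]
Since $d(p_k,C)\to0$ and $|c_k|\to0$, the assertion follows from Lyapunov stability.

\medskip
\noindent{\bf Conclusion.} We may assume that the centers of the $D_k$ converge to a point $y\in C$. Let $\rho=\min\{\frac r8,\frac r{2K}\}$ and let $\eta$ be given by Lemma \ref{tech}\,e). Since $C\subset\overline P$, there is $q\in P$ with $d(q,y)<\eta/2$. The compact disc $D^s(q,0,\rho)$ meets $D_k$ for all large $k$, so by Step 4 it meets $C$. By Step 1 and Lemma \ref{discs}\,a), it is contained in $W^s(q)$. This contradicts \eqref{miss} and proves the main lemma. \qed

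\section{Proof of the technical lemma}

This is the Hadamard--Perron construction; compare \cite[\S5]{HPS}, \cite[Proposition 3.1]{BW} and \cite[Lemma 3.3]{LVY}. We include it for completeness.

Multiply $\exp_{gx}^{-1}\circ g\circ\exp_x-Dg_x$ by $\beta(|v|/r)$, where $\beta$ is a bump function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and add $Dg_x$ back. Given $\varepsilon>0$, for all small $r$ this defines homeomorphisms $\phi$ that fix the zero section and satisfy \eqref{chart}, with $\phi-Dg$ and $\phi^{-1}-Dg^{-1}$ both $\varepsilon$-Lipschitz on every fiber. We take $\varepsilon$ small in terms of $g$ and $\lambda$.

\smallskip
a) Let $(A,B)$ be $(E^s,E^{cu})$ or $(E^{cs},E^u)$. If one of the two bundles is zero, the leaves are points or whole fibers. Otherwise put $\alpha(x)=\|Dg|_{A(x)}\|$ and assume $\varepsilon\le\frac18\min\alpha$. Call a vector $\xi$ \emph{flat} if $|\xi_B|\le\frac12|\xi_A|$, and \emph{steep} otherwise. Let $\xi=w-v$ and $\xi'=\phi w-\phi v$. If $\xi$ is steep, then $|\xi|\le2|\xi_B|$, so
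\[
|\xi'_B|\ge\tfrac74\alpha|\xi_B|,\qquad|\xi'_A|\le\tfrac94\alpha|\xi_B|,
\]
and $\xi'$ is steep. If $\xi$ and $\xi'$ are flat, then $|\xi'|\le\frac98\alpha|\xi|$. Hence all the differences $\phi^nw-\phi^nv$, $n\ge0$, are flat if and only if
\[
|\phi^nw-\phi^nv|=O\Big(\prod_{j<n}\tfrac32\alpha(g^jx)\Big).
\]
This is an invariant equivalence relation, and its classes are the $A$-leaves. Each is a $\frac12$-Lipschitz graph over a subset of $A(x)$.

To see that this subset is all of $A(x)$, consider the graph of a $\frac12$-Lipschitz map $h:A\to B$. Its preimage under $\phi$ has only flat differences. It projects onto $A$, because $t\mapsto(\phi^{-1}(t+h(t)))_A$ is a small Lipschitz perturbation of $Dg^{-1}|_A$. So $\phi^{-n}(\phi^nv+A)$ is a $\frac12$-Lipschitz graph over $A(x)$ through $v$. Its points over a given $t\in A(x)$ are bounded as $n\to\infty$, and any of their limits is equivalent to $v$.

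The growth condition and $\|Dg|_{E^s}\|\le\|Dg|_{E^{cs}}\|$ give $\F^s(v)\subset\F^{cs}(v)$. The same construction for $\phi^{-1}$ gives $\F^u$ and $\F^{cu}$.

\smallskip
b) The two graphs meet exactly once by the contraction principle. If $|z-v|\ge|z-w|$, the $E^i$-component of $w-v=(z-v)-(z-w)$ has norm at least $|z-v|-\frac12|z-w|\ge\frac12|z-v|$. The other case is symmetric.

\smallskip
c) By the contraction principle, $\F^c_x$ has exactly one point with a given $E^c$-component. A difference $\xi$ of two of its points satisfies $|\xi^s|,|\xi^u|\le\frac12|\xi|$, so $|\xi|=|\xi^c|$.

\smallskip
d) Both $v-w$ and $\phi v-\phi w$ have the same norm as their $E^i$-components. The second component differs from the image of the first under $Dg$ by at most $\varepsilon|v-w|$. This gives d) for small $\varepsilon$.

\smallskip
e) Take $\eta\le r$. Then the base points $x,x'$ of the two discs are at distance $O(r)$. The splitting is continuous. So, for small $r$, the change of charts $\exp_x^{-1}\circ\exp_{x'}$ is $C^1$-close on the ball of radius $r$ to an affine isometry whose linear part respects the splitting. In the chart at $x$, the two discs therefore contain graphs of $\frac23$-Lipschitz maps over balls of radius $\rho/2$ about their centers, in complementary subspaces. By the contraction principle these graphs meet when the distance between the centers is small compared with $\rho$. \qed

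\end{document}
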